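\documentclass{article}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\ \rule{0.5em}{0.5em}}
\begin{document}

\title{Isotropic matroids, cocycles and local complementation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Traldi's theorem that the binary
matroid $M[IAS(G)]$ determines a looped simple graph $G$ up to isomorphism and
local equivalence. A parity argument, based on the fact that every cocycle of
$M[IAS(G)]$ is a cycle, replaces the case analysis of the original proof.

\bigskip

Mathematics Subject Classification. 05B35, 05C50
\end{abstract}

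\section{Introduction}

The graphs in this paper are finite \emph{looped simple graphs}: loops are
allowed, but multiple edges and multiple loops are not. Those without loops are
\emph{simple}. We write $N(v)$ for the set of vertices other than $v$ that are
adjacent to $v$. \emph{Loop complementation} at $v$ adds a loop at $v$ if there
is none, and removes the loop otherwise. \emph{Simple local complementation} at
$v$ reverses the adjacency status of each pair of distinct vertices in $N(v)$;
the resulting graph is denoted $G^{v}$. \emph{Non-simple local complementation}
at $v$ is the simple operation followed by loop complementation at every vertex
of $N(v)$. Graphs related by a sequence of these operations are \emph{locally
equivalent}.

Local complementation goes back to Kotzig's work on Euler circuits of 4-regular
graphs \cite{K}. Bouchet \cite{Bi1, Bi2} showed that local equivalence classes
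of simple graphs correspond to algebraic objects called isotropic systems. An
isotropic system comes with a distinguished set of vertices, and its
isomorphisms are required to respect them. Traldi \cite{T} discovered that an
ordinary binary matroid, with no such extra structure, classifies graphs
equally well.

\begin{definition}
Let $A(G)$ be the adjacency matrix of $G$ over $GF(2)$, with loops recorded on
the diagonal. The \emph{isotropic matroid} $M[IAS(G)]$ is the column matroid of
\[
IAS(G)=(I\mid A(G)\mid I+A(G)).
\]
\end{definition}

We follow the notation of \cite{T}. The ground set is $W(G)$, and its elements
$v_{\phi}$, $v_{\chi}$, $v_{\psi}$ index the $v$ columns of the three blocks,
in order. These three elements form the \emph{vertex triple} of $v$. An
isomorphism of isotropic matroids is \emph{compatible} if the image of every
vertex triple is a vertex triple. Our aim is a simpler proof of the principal
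result of \cite{T}, which has a looped form and a simple form (Theorems 2, 3, 6
and 7 there).

\begin{theorem}
\label{looped}For looped simple graphs $G_{1}$ and $G_{2}$, these three
statements are equivalent:

\begin{enumerate}
\item $G_{2}$ is isomorphic to a graph locally equivalent to $G_{1}$.

\item Some isomorphism $M[IAS(G_{1})]\rightarrow M[IAS(G_{2})]$ is compatible.

\item $M[IAS(G_{1})]\cong M[IAS(G_{2})]$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{simple}If $G_{1}$ and $G_{2}$ are simple, then the statements of Theorem
\ref{looped} hold if and only if some sequence of simple local
complementations transforms $G_{1}$ into an isomorphic copy of $G_{2}$.
\end{theorem}

The difficult implication is 3$\Rightarrow$2. Define a \emph{triangulation} of
$M[IAS(G)]$ to be a partition of $W(G)$ into three-element sets, called
\emph{triples}, such that the three columns of each triple sum to $0$. The
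vertex triples form one triangulation, and an isomorphism from another
isotropic matroid supplies a second. As in \cite{T}, the implication comes from
the following.

\begin{theorem}
\label{transitive}If $P$ and $Q$ are triangulations of $M[IAS(G)]$, then some
automorphism of $M[IAS(G)]$ maps $Q$ to $P$.
\end{theorem}

The proof in \cite[Section 5]{T} works in the graph. It separates cases
according to the labels $\phi,\chi,\psi$ occurring in the triples, and passes
from case to case by local complementation, until it reaches either a pair of
parallel elements or a special path on four vertices. An automorphism attached
to that path is then checked column by column. The later account of Brijder and
Traldi \cite{BT} quotes the result, and a direct argument has been given for
forests \cite{Tf}; we know of no other proof for general graphs.

Our proof of Theorem \ref{transitive} uses the graph only to observe that the
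rows of $IAS(G)$ are orthogonal. Orthogonality forces two different
triangulations either to have a pair of triples that share two elements, or to
contain the rows and columns of a $4\times4$ array with empty diagonal. In the
first case we interchange two equal columns, and in the second we transpose the
array.

Section 2 recalls the linear algebra we need. Section 3 treats compatible
isomorphisms, and Section 4 contains the new argument. No result of \cite{T} or
of the theory of isotropic systems is assumed.

Several ingredients come from earlier work. The use of triangulations and both
kinds of automorphism are due to Traldi \cite{T}; our contribution is the way
the automorphisms are found and verified. Section 3 is a condensed version of
known arguments of Bouchet \cite{Bi2} and Traldi \cite[Section 4]{T}; see also
Van den Nest, Dehaene and De Moor \cite{VDD} and the exposition of Goodenough
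\cite{Go}. The orthogonality of the rows is Bouchet's isotropy condition,
written with three binary coordinates per vertex as in the encoding of additive
codes used by Calderbank, Rains, Shor and Sloane \cite{CRSS}. The count in
Lemma \ref{find} is a small instance of a familiar property of Mulder's
$(0,2)$-graphs \cite{Mu}.

\section{Cycles and cocycles of binary matroids}

Basic matroid terminology may be found in \cite{O}. Let $M$ be represented by a
matrix of rank $r$ over $GF(2)$, with columns indexed by $W$. We identify
subsets of $W$ with their incidence vectors. Thus $X+Y$ is the symmetric
difference of $X$ and $Y$, and the dot product $X\cdot Y$ is $|X\cap Y|$ modulo 2.

\begin{definition}
A \emph{cycle} of $M$ is a subset of $W$ whose columns sum to $0$. A
\emph{cocycle} is a subset that belongs to the row space of the matrix.
\end{definition}

The cycles form a space $Z$ of dimension $|W|-r$, the cocycles form a space $R$
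of dimension $r$, and each is the orthogonal complement of the other. The
circuits of $M$ are the minimal nonempty cycles, and the cycles are the
disjoint unions of circuits. Hence a bijection between the ground sets of two
binary matroids is an isomorphism precisely when it matches their cycles.
Bijections preserve dot products, so it is equivalent to match cocycles. In
particular, a permutation $\alpha$ of $W$ with $\alpha(R)\subseteq R$ is an
automorphism of $M$.

\section{Compatible isomorphisms}

Compatible isomorphisms are closed under composition and inversion, and every
graph isomorphism induces one. In this section we regard the columns of
$IAS(G)$ as subsets of $V(G)$. When $G$ is simple, the columns $v_{\phi}$,
$v_{\chi}$ and $v_{\psi}$ are $\{v\}$, $N(v)$ and $N(v)+\{v\}$. The set
$\Phi(G)=\{v_{\phi}\mid v\in V(G)\}$ is a basis of $M[IAS(G)]$.

\subsection{Complementations}

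Loop complementation at $v$ merely exchanges the columns $v_{\chi}$ and
$v_{\psi}$, so it induces a compatible isomorphism. Every local complementation
can be carried out by removing all loops, applying a simple local
complementation, and inserting the appropriate loops. We may therefore
concentrate on simple graphs.

\begin{lemma}
\label{lc}Let $v$ be a vertex of a simple graph $G$. Define $\lambda
_{v}:W(G)\rightarrow W(G^{v})$ by exchanging $v_{\phi}$ with $v_{\psi}$,
exchanging $w_{\chi}$ with $w_{\psi}$ for each $w\in N(v)$, and keeping all
other labels. Then $\lambda_{v}$ is a compatible isomorphism.
\end{lemma}

\begin{proof}
Add the $v$ row of $IAS(G)$ to each row indexed by a neighbor of $v$. This
preserves the matroid, and adds $N(v)$ to the columns that contain $v$. Those
columns are $v_{\phi}$ and $v_{\psi}$, which are thereby exchanged, and
$w_{\chi}$ and $w_{\psi}$ for $w\in N(v)$. The neighborhood of such a $w$ in
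$G^{v}$ is $N(w)+N(v)+\{w\}$, so $w_{\chi}$ and $w_{\psi}$ become the $w_{\psi
}$ and $w_{\chi}$ columns of $IAS(G^{v})$, respectively. All other vertices
have the same neighborhoods in $G$ and $G^{v}$.
\end{proof}

\subsection{Recovering the graph}

\begin{proposition}
\label{compatible}Suppose $G_{1}$ and $G_{2}$ are simple, and there is a
compatible isomorphism between their isotropic matroids. Then simple local
complementations transform $G_{1}$ into an isomorphic copy of $G_{2}$.
\end{proposition}

\begin{proof}
Consider the pairs $(G,\beta)$ in which $G$ is obtained from $G_{1}$ by simple
local complementations and $\beta:M[IAS(G_{2})]\rightarrow M[IAS(G)]$ is a
compatible isomorphism. For each pair, $B=\beta(\Phi(G_{2}))$ is a basis with
one element in every vertex triple. Call a pair \emph{optimal} if $B$ has as
many $\phi$ elements as possible, and let $(G,\beta)$ be optimal.

If $v_{\psi}\in B$, then $\lambda_{v}$ keeps the $\phi$ elements of $B$ and
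sends $v_{\psi}$ to $v_{\phi}$, so $(G^{v},\lambda_{v}\beta)$ contradicts
optimality. Hence the basis of an optimal pair has no $\psi$ element.

Suppose $v_{\chi}\in B$. The cycle $\{v_{\chi}\}\cup\{w_{\phi}\mid w\in N(v)\}$
is not contained in $B$, so $w_{\phi}\notin B$ for some $w\in N(v)$. Then
$\lambda_{w}$ keeps the $\phi$ elements of $B$ and sends $v_{\chi}$ to
$v_{\psi}$. So $(G^{w},\lambda_{w}\beta)$ is an optimal pair whose basis has a
$\psi$ element, which is impossible.

Thus $B=\Phi(G)$, and there is a bijection $f:V(G_{2})\rightarrow V(G)$ with
$\beta(v_{\phi})=f(v)_{\phi}$ for all $v$. As $\beta$ preserves the cycle
$\{v_{\chi}\}\cup\{w_{\phi}\mid w\in N_{G_{2}}(v)\}$, the column $\beta
(v_{\chi})$ is $f(N_{G_{2}}(v))$. This column belongs to the vertex triple of
$f(v)$ and does not contain $f(v)$, so it is $N_{G}(f(v))$. Hence $f$ is a
graph isomorphism.
\end{proof}

\begin{corollary}
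\label{onetwo}Statements 1 and 2 of Theorem \ref{looped} are equivalent.
\end{corollary}

\begin{proof}
Loop complementations change neither statement, so we may assume that $G_{1}$
and $G_{2}$ are simple. Proposition \ref{compatible} then gives 2$\Rightarrow
$1. Lemma \ref{lc} and the remarks preceding it give 1$\Rightarrow$2.
\end{proof}

\section{Arbitrary isomorphisms}

Fix a looped simple graph $G$ with $n$ vertices. Its isotropic matroid has $3n$
elements and rank $n$, so $\dim R=n$ and $\dim Z=2n$. As $A=A(G)$ is symmetric,
\[
IAS(G)\,IAS(G)^{\top}=I+A^{2}+(I+A)^{2}=0.
\]
That is, $R\subseteq Z$: \emph{every cocycle is a cycle}. The proof of Theorem
\ref{transitive} uses nothing else about $G$.

\subsection{Triangulations and cocycles}

\begin{lemma}
\label{cocycle}Let $P$ be a triangulation and $T$ a cycle. Then
\[
H(T)=T+\sum_{S\in P}(T\cdot S)\,S
\]
is a cocycle.
\end{lemma}

\begin{proof}
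The $n$ triples of $P$ are cycles, so they are orthogonal to $R$. They are also
orthonormal, being disjoint sets of odd size. Consequently, in any expression
\[
Y=X+\sum_{S\in P}c_{S}S\qquad\text{with }X\in R,
\]
the coefficients are $c_{S}=Y\cdot S$. Taking $Y=\varnothing$ shows that the
triples are linearly independent modulo $R$. Together with $R$ they therefore
span a $2n$-dimensional subspace of $Z$, which must be $Z$ itself. So $Y=T$ has
such an expression, and in it $X=H(T)$.
\end{proof}

\begin{definition}
A \emph{cube} of two triangulations $P$ and $Q$ consists of distinct triples
$S_{0},S_{1},S_{2},S_{3}\in P$ and distinct triples $T_{0},T_{1},T_{2},T_{3}\in
Q$, such that $S_{i}\cap T_{j}$ is a single element $e_{ij}$ whenever $i\neq j$.
\end{definition}

The twelve elements $e_{ij}$ are distinct, and they form a $4\times4$ array
with empty diagonal, whose rows are the $S_{i}$ and whose columns are the
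$T_{j}$. (The name refers to the intersection graph of the eight triples.)

\begin{proposition}
\label{transpose}Given a cube of $P$ and $Q$, let $\alpha$ be the permutation
of $W(G)$ that exchanges $e_{ij}$ with $e_{ji}$ for all $i\neq j$ and fixes
every other element. Then $\alpha$ is an automorphism of $M[IAS(G)]$, and
$\alpha(T_{i})=S_{i}$ for each $i$.
\end{proposition}

\begin{proof}
The last assertion is clear. Associate the pair $\{e_{ij},e_{ji}\}$ with the
edge $ij$ of the complete graph $K_{4}$ on $\{0,1,2,3\}$. By Lemma
\ref{cocycle},
\[
H(T_{k})=T_{k}+\sum_{i\neq k}S_{i}=\{e_{ij}\mid i\neq k\text{ and }j\neq k\}
\]
is a cocycle. It is the sum of the three pairs associated with the triangle of
$K_{4}$ that omits $k$.

Let $X$ be any cocycle, and let $F$ be the set of edges $ij$ for which $X$
contains exactly one of $e_{ij},e_{ji}$. Then $X+\alpha(X)$ is the sum of the
pairs associated with the edges of $F$. Modulo 2, the degree of $i$ in $F$ is
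$X\cdot S_{i}+X\cdot T_{i}$, which is $0$ because $S_{i}$ and $T_{i}$ are
cycles. A set of edges of $K_{4}$ with all degrees even is empty, a triangle or
a quadrilateral, so it is a sum of triangles. Hence $X+\alpha(X)$ is a sum of
cocycles $H(T_{k})$, and $\alpha(X)$ is a cocycle.
\end{proof}

For example, if $G$ is the path with consecutive vertices $u,v,w,x$, then
\[
\begin{array}{cccc}
\cdot & u_{\chi} & u_{\psi} & u_{\phi}\\
v_{\phi} & \cdot & v_{\psi} & v_{\chi}\\
w_{\chi} & w_{\psi} & \cdot & w_{\phi}\\
x_{\phi} & x_{\psi} & x_{\chi} & \cdot
\end{array}
\]
is the array of a cube, with the vertex triples as its rows. Transposing it
gives the automorphism that Traldi associates with a bent 4-path
\cite[Section 5.1]{T}.

\subsection{Theorem \ref{transitive}}

\begin{lemma}
\label{find}Let $P\neq Q$ be triangulations, and suppose no triple of $P$
shares exactly two elements with a triple of $Q$. Then $P$ and $Q$ have a cube.
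\end{lemma}

\begin{proof}
By hypothesis, each triple of $Q-P$ meets three triples of $P$, in one element
each, and these three lie in $P-Q$. The same holds with $P$ and $Q$ exchanged.
If $T\neq T^{\prime}$ belong to $Q-P$, then $T^{\prime}$ is a cycle disjoint
from $T$, and Lemma \ref{cocycle} gives
\[
0=T^{\prime}\cdot H(T)=\sum_{S\in P}(T\cdot S)(T^{\prime}\cdot S).
\]
Therefore
\begin{equation}
\text{the number of triples of }P\text{ meeting both }T\text{ and }T^{\prime
}\text{ is }0\text{ or }2. \label{even}
\end{equation}

Choose $T_{0}\in Q-P$, and let $S_{1},S_{2},S_{3}$ be the triples of $P$ that
meet it. Their union has six elements outside $T_{0}$. By (\ref{even}), any
other triple of $Q$ contains either none or two of these six, so they are
covered by exactly three triples of $Q$. Each of these three misses exactly one
$S_{i}$, and each $S_{i}$ misses exactly one of the three. We may thus name
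them $T_{1},T_{2},T_{3}$ so that $T_{i}$ misses $S_{i}$.

The triple $T_{1}$ meets $S_{2}$, $S_{3}$ and one further triple $S_{0}\in P$,
which is not $S_{1}$. Both $T_{1}$ and $T_{2}$ meet $S_{3}$, so by
(\ref{even}) they both meet a second triple of $P$. As $T_{2}$ misses $S_{2}$,
that triple is $S_{0}$. In the same way, $T_{3}$ meets $S_{0}$. So $S_{i}$
meets $T_{j}$ in one element whenever $i\neq j$, and we have a cube.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{transitive}]
Automorphisms take triangulations to triangulations. By induction, it suffices
to find, when $P\neq Q$, an automorphism $\alpha$ such that $\alpha(Q)$ has
more triples in common with $P$ than $Q$ does.

If $S\in P$ and $T\in Q$ share exactly two elements, then $S+T$ is a
two-element cycle. Its two columns are equal, so the transposition $\alpha$ of
its elements is an automorphism, and $\alpha(T)=S$. Otherwise Lemma \ref{find}
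provides a cube, and Proposition \ref{transpose} provides an automorphism
$\alpha$ with $\alpha(T_{0})=S_{0}$. In both cases $\alpha$ creates a new
common triple, and moves no element of a triple that already belongs to $P\cap
Q$.
\end{proof}

\subsection{Theorems \ref{looped} and \ref{simple}}

Let $\gamma:M[IAS(G_{1})]\rightarrow M[IAS(G_{2})]$ be any isomorphism. It
preserves cycles, so the images of the vertex triples of $G_{1}$ form a
triangulation $Q$. By Theorem \ref{transitive}, some automorphism $\alpha$ of
$M[IAS(G_{2})]$ maps $Q$ to the triangulation by vertex triples. Then
$\alpha\gamma$ is a compatible isomorphism. This proves 3$\Rightarrow$2 in
Theorem \ref{looped}. The implication 2$\Rightarrow$3 is trivial, and
1$\Leftrightarrow$2 is Corollary \ref{onetwo}.

Finally, if $G_{1}$ and $G_{2}$ are simple, then statement 2 implies the
condition of Theorem \ref{simple} by Proposition \ref{compatible}, and that
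condition is a special case of statement 1. Both theorems are proved.

\begin{thebibliography}{99}

\bibitem{Bi1}A. Bouchet, Isotropic systems, European J. Combin. 8 (1987),
231--244.

\bibitem{Bi2}A. Bouchet, Graphic presentations of isotropic systems, J. Combin.
Theory Ser. B 45 (1988), 58--76.

\bibitem{BT}R. Brijder and L. Traldi, Isotropic matroids I: Multimatroids and
neighborhoods, Electron. J. Combin. 23(4) (2016); arXiv:1503.04406.

\bibitem{CRSS}A. R. Calderbank, E. M. Rains, P. W. Shor and N. J. A. Sloane,
Quantum error correction via codes over $GF(4)$, IEEE Trans. Inform. Theory 44
(1998), 1369--1387.

\bibitem{Go}K. Goodenough, What are local complementations, really?,
arXiv:2611.08620 (2026).

\bibitem{K}A. Kotzig, Eulerian lines in finite 4-valent graphs and their
transformations, in: Theory of Graphs (Proc. Colloq., Tihany, 1966), Academic
Press, New York, 1968, 219--230.

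\bibitem{Mu}H. M. Mulder, $(0,\lambda)$-graphs and $n$-cubes, Discrete Math. 28
(1979), 179--188.

\bibitem{O}J. G. Oxley, Matroid Theory, second edition, Oxford University
Press, Oxford, 2011.

\bibitem{T}L. Traldi, Binary matroids and local complementation, European J.
Combin. 45 (2015), 21--40; arXiv:1301.4946. Theorem and section numbers refer
to the arXiv version.

\bibitem{Tf}L. Traldi, Matroids that classify forests, arXiv:2009.03299 (2020).

\bibitem{VDD}M. Van den Nest, J. Dehaene and B. De Moor, Graphical description
of the action of local Clifford transformations on graph states, Phys. Rev. A
69 (2004), 022316.

\end{thebibliography}

\end{document}
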